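\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def \R{\mathbb{R}}
\def \e{\varepsilon}
\def \grad{\nabla}
\def \A{\mathcal{A}}
\def \cH{\mathcal{H}}
\def \cM{\mathcal{M}}
\def \cN{\mathcal{N}}
\def \cE{\mathcal{E}}
\def \cF{\mathcal{F}}
\def \cG{\mathcal{G}}
\def \fh{\mathfrak{h}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\numberwithin{equation}{section}

\begin{document}

\title{Acousto-Optic Imaging without Ballistic Light}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study acousto-optic imaging for the radiative transport equation when the Knudsen number $\kappa$ is small. Earlier reconstructions use ballistic light, and their stability constants grow like $e^{C/\kappa}$. We use instead finitely many isotropic sources and angularly averaged detectors on arbitrary open subsets of the boundary, and assume the medium is known near the boundary. For a given phase function, we show that the absorption and scattering coefficients are determined globally, with a Lipschitz constant independent of $\kappa$. A scattering kernel described by $N$ angular moments is determined with a Lipschitz constant of order $\kappa^{2-2N}$, and this order is optimal.
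\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}

Near-infrared light carries information about the composition of tissue, but it is scattered many times before it reaches a detector~\cite{AS}. Its propagation is described by the radiative transport equation (RTE). The strength of the scattering is measured by the Knudsen number $\kappa$, the ratio of the mean free path to the size of the medium. For fixed $\kappa$, the coefficients of the RTE can be read off from the unscattered (ballistic) and singly scattered light~\cite{ChoulliStefanov,Bal09}. However, the light that crosses the medium in this way is exponentially small in $1/\kappa$. As $\kappa\to0$, the inverse problem with purely optical data approaches the Calder\'on problem and becomes severely ill-posed~\cite{LLU,ZZ,DFRV}.

Acousto-optic tomography (AOT) is meant to overcome this difficulty. Ultrasound perturbs the optical coefficients, and the resulting change in the boundary measurements yields a functional of the light field at every interior point. Within the diffusion approximation (DA), such functionals do lead to stable reconstructions. We refer to~\cite{BalSchotland}, to the local results of Bal and Moskow~\cite{BalMoskow}, and to the global results for power densities in~\cite{CFGK,BBMT}. These results do not carry over to the RTE. The error of the DA does not vanish with the noise, and it is of leading order at length scales comparable to the mean free path. The DA also retains only one moment of the scattering kernel.

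Chung and Schotland~\cite{ChungSchotland} formulated AOT for the RTE and obtained algebraic inversion formulas with Lipschitz stability; see~\cite{CHS,LYZ} for related models. Their method uses collimated beams to isolate the ballistic light. Chung, Lai and Li~\cite{CLL} traced its dependence on $\kappa$. Their analysis requires beams of exponentially small angular width and gives a stability constant of size $e^{C/\kappa}$, the same deterioration as is found without ultrasound in~\cite{LLU}. To our knowledge no better bound has been proved. It has thus remained open whether AOT for the RTE is well-posed in the highly scattering media for which it was designed.

In this paper we show that it is. The absorption and scattering coefficients are determined by finitely many measurements of diffuse light, with Lipschitz stability that is \emph{uniform} as $\kappa\to0$. The higher moments of the scattering kernel, which are invisible in the DA, are determined as well. Each additional moment costs a factor $\kappa^{-2}$, and this cost cannot be reduced.

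\subsection{Main Results}

Let $X\subset\R^n$, $n\ge2$, be a bounded connected domain with smooth boundary and outward normal $\nu$. Put $\Gamma_\pm=\{(x,\theta)\in\partial X\times S^{n-1}:\pm\theta\cdot\nu(x)>0\}$, and normalize the measure $d\theta$ on $S^{n-1}$ to have mass one. In the diffusive scaling the RTE reads
\begin{equation}\label{RTE}
Tu:=\kappa^{-1}\theta\cdot\grad u+Qu=0,\qquad Q=\kappa^{-2}L+a,
\end{equation}
where $0<\kappa\le1$, $a(x)$ is the absorption coefficient, and
\[
Lu(x,\theta)=\int_{S^{n-1}}k(x,\theta\cdot\theta')\big(u(x,\theta)-u(x,\theta')\big)\,d\theta'.
\]
The scattering coefficient is $\sigma_s=\int k\,d\theta'$ and the phase function is $k/\sigma_s$. Fix constants $\Lambda_0,\Lambda_1,\ldots\ge1$. We let $\cM$ be the class of media $(a,k)$ that are continuous, smooth in $x\in\overline X$, and satisfy
\[
a,\,k\ge\Lambda_0^{-1},\qquad |\partial_x^\alpha a|,\ |\partial_x^\alpha k|\le\Lambda_{|\alpha|}\quad\text{for all }\alpha.
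\]
For $f\in L^\infty(\Gamma_-)$, equation \eqref{RTE} has a unique bounded solution $u_f$ with $u_f|_{\Gamma_-}=f$, and $|u_f|\le\|f\|_{L^\infty}$; see~\cite[Ch.~XXI]{DL}.

Let $\cH=L^2(S^{n-1})$, with inner product $\langle\cdot,\cdot\rangle$. Let $P_\ell$ be the projection onto the space $\cH_\ell$ of spherical harmonics of degree $\ell$, and put $P_{\ge\ell}=\sum_{j\ge\ell}P_j$. By the Funk--Hecke formula,
\[
L=\sum_{\ell\ge1}\sigma_\ell(x)P_\ell,\qquad
\sigma_\ell(x)=\int_{S^{n-1}}k(x,\theta\cdot\theta')\big(1-p_\ell(\theta\cdot\theta')\big)\,d\theta',
\]
where $p_\ell$ is the Gegenbauer polynomial with $p_\ell(1)=1$. We call the $\sigma_\ell$ the \emph{moments} of the kernel. They determine $k$ and satisfy $\Lambda_0^{-1}\le\sigma_\ell\le2\Lambda_0$. The first moment is the reduced scattering coefficient, and $\gamma=1/(n\sigma_1)$ is the diffusion coefficient.

As in~\cite{BalSchotland,ChungSchotland}, an acoustic wave of amplitude $\e$, wave vector $q$ and phase $\varphi$ replaces $Q$ by $(1+\e\cos(q\cdot x+\varphi))Q$. Let $u_\e$ solve the modulated equation with source $f$, and write $Rw(x,\theta)=w(x,-\theta)$. A detector with profile $g\in L^\infty(\Gamma_-)$ records
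\[
\A_\e(f,g)=\kappa^{-1}\int_{\Gamma_+}u_\e\,Rg\;\theta\cdot\nu\,dS\,d\theta .
\]
The factor $\kappa^{-1}$ is included because the diffusive flux is of order $\kappa$. If $f$ and $g$ depend only on $x$, then the source is isotropic and the detector records an angular average. We first recall the internal functional of~\cite{ChungSchotland} in this scaling.

\begin{prop}\label{InternalFunctional}
For $f,g\in L^\infty(\Gamma_-)$ put
\begin{equation}\label{Functional}
H(f,g)(x)=\langle Qu_f(x,\cdot),Ru_g(x,\cdot)\rangle .
\end{equation}
Then
\[
\partial_\e\A_\e(f,g)\big|_{\e=0}=-\int_X\cos(q\cdot x+\varphi)\,H(f,g)\,dx .
\]
\end{prop}

By Plancherel's theorem, an $L^2$ error in the measurements, taken over $q\in\R^n$ and $\varphi\in\{0,\pi/2\}$, corresponds to an $L^2$ error in $H$, with a constant depending only on $n$. In our normalization $H$ is of order one in the interior of $X$ as $\kappa\to0$.

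Let $\Sigma,\Sigma'\subset\partial X$ be nonempty open sets. They may be small, and they may be disjoint. Fix isotropic sources $f_1,f_2,\ldots\in C_c^\infty(\Sigma)$ and detectors $g_1,g_2,\ldots\in C_c^\infty(\Sigma')$ whose spans are dense in $L^2(\Sigma)$ and $L^2(\Sigma')$ respectively. Fix also a compact set $K$ and an open set $\Omega$ with $K\subset\Omega\Subset X$. Given two media $(a,k)$ and $(\tilde a,\tilde k)$, we mark quantities belonging to the second with a tilde, and put
\[
\cE_J=\max_{i,j\le J}\|H(f_i,g_j)-\tilde H(f_i,g_j)\|_{L^2(\Omega)},\qquad
\tau_N(x)=\sup_{\ell>N}|\sigma_\ell(x)-\tilde\sigma_\ell(x)| .
\]

\begin{theorem}\label{Main}
For every $N\ge1$ there are $J$, $\kappa_0>0$ and $C$ with the following property. If $\kappa\le\kappa_0$ and two media in $\cM$ agree outside $K$, then
\begin{equation}\label{MainEstimate}
\|a-\tilde a\|_{L^2(X)}+\sum_{\ell=1}^N\kappa^{\ell-1}\|\sigma_\ell-\tilde\sigma_\ell\|_{L^2(X)}
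\le C\kappa^{1-N}\cE_J+C\kappa^N\|\tau_N\|_{L^2(X)} .
\end{equation}
The constants depend only on $N$, $X$, $K$, $\Omega$, $\cM$ and the sequences $(f_i)$, $(g_j)$.
\end{theorem}

The two media are not assumed to be close. For a completely unknown kernel, the theorem determines each moment up to an error $O(\kappa)$:
\[
\|\sigma_N-\tilde\sigma_N\|_{L^2(X)}\le C\kappa^{2-2N}\cE_J+C\kappa .
\]
When the kernel is described by finitely many moments, the last term in \eqref{MainEstimate} can be absorbed, and we obtain exact uniqueness.

\begin{cor}\label{Families}
Let $\cM_0\subset\cM$ be a family of media that agree outside $K$. Suppose there is a constant $C_0$ such that any two of them satisfy
\begin{equation}\label{Closure}
\tau_N\le C_0\sum_{\ell=1}^N|\sigma_\ell-\tilde\sigma_\ell|\quad\text{on }X .
\end{equation}
Then there are $J$, $\kappa_0>0$ and $C$ such that, for $\kappa\le\kappa_0$ and any two media in $\cM_0$,
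\[
\|a-\tilde a\|_{L^2(X)}+\Big\|\sup_{\ell\ge1}|\sigma_\ell-\tilde\sigma_\ell|\Big\|_{L^2(X)}\le C\kappa^{2-2N}\cE_J .
\]
In particular, the $J^2$ functionals $H(f_i,g_j)|_\Omega$ determine the medium within $\cM_0$.
\end{cor}

\begin{remark}\label{Examples}
Condition \eqref{Closure} covers the standard models.
\begin{enumerate}
\item If the phase function is given, then so are the ratios $\sigma_\ell/\sigma_1$, and we may take $N=1$. This includes the isotropic model of~\cite{CLL}. Both $a$ and $\sigma_s$ are then determined with a Lipschitz constant \emph{independent of $\kappa$}.
\item For the Henyey--Greenstein model, $\sigma_\ell=\sigma_s(1-\mathsf g^\ell)$ with $|\mathsf g(x)|\le\mathsf g_0<1$. Since $\mathsf g=\sigma_2/\sigma_1-1$, we may take $N=2$. The three functions $a$, $\sigma_s$ and $\mathsf g$ are determined with constant $C\kappa^{-2}$.
\item If $k(x,\cdot)$ is an arbitrary polynomial of degree less than $N$, then $\sigma_\ell=\sigma_N$ for all $\ell\ge N$, so \eqref{Closure} holds.
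\end{enumerate}
\end{remark}

Our last result shows that the power of $\kappa$ is optimal, even if all bounded sources and detectors are available. It is a quantitative form, for acousto-optic data, of the similarity relations of Wyman, Patterson and Wilson~\cite{WPW}.

\begin{theorem}\label{Sharp}
Let $N\ge1$. Suppose two media in $\cM$ agree outside $K$, that $a=\tilde a$, and that $\sigma_\ell=\tilde\sigma_\ell$ for $1\le\ell<N$. Then for small $\kappa$ and all $f,g\in L^\infty(\Gamma_-)$,
\[
\|H(f,g)-\tilde H(f,g)\|_{L^2(\Omega)}\le C\kappa^{2N-2}\|f\|_{L^\infty}\|g\|_{L^\infty}.
\]
\end{theorem}

For example, take $a=\tilde a=1$, $k=1$ and $\tilde k=1+\eta(x)\sum_{\ell<N}(\dim\cH_\ell)\,p_\ell$, where $\eta\ne0$ is small, smooth and supported in $K$. These media lie in $\cM$ for a suitable choice of the $\Lambda_j$, and $\tilde L-L=\eta P_{\ge N}$. Hence the factors $\kappa^{1-N}$ in Theorem~\ref{Main} and $\kappa^{2-2N}$ in Corollary~\ref{Families} cannot be improved.

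\begin{remark}
The constants $J$, $\kappa_0$ and $C$ are obtained by compactness and are not explicit. The assumption that the media agree near $\partial X$ keeps boundary layers out of the problem, and we do not know whether it can be dropped. For $N\ge2$ we claim optimality in \eqref{MainEstimate} only for the highest moment $\sigma_N$.
\end{remark}

Let us describe the proof. In the interior, the $\ell$th harmonic of $u_f$ has size $\kappa^\ell$ and is governed by the $\ell$th derivatives of a solution of the diffusion equation. Sources can therefore be combined, at each point, so as to excite a single harmonic. A change in $\sigma_\ell$ affects the corresponding block of $H$ directly, and also through the change in the light field. The two effects have the same size and compete with one another. At wavelengths long compared with the mean free path, we compute their sum. At all shorter wavelengths, the moment equation of degree $\ell-1$ singles out a spherical harmonic for which the second effect vanishes.

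Several ingredients have precedents. The diffusion limit is classical~\cite{LK,BSS}. Prescribing derivatives of solutions by Runge approximation~\cite{Lax} is familiar in hybrid imaging~\cite{BalUhlmann}. For $\ell=1$, the choice of harmonic is a transport counterpart of the ellipticity of redundant power density data~\cite{KS,BalRedundant}. Our interior estimates are in the spirit of large-scale regularity in homogenization~\cite{AL}.

Section 2 contains the proof of Proposition~\ref{InternalFunctional}, and Section 3 describes the solutions in the interior. Theorem~\ref{Main} and its corollary are proved in Sections 4 and 5, and Theorem~\ref{Sharp} in Section 6.

\section{Internal Functional}

In this section we prove Proposition~\ref{InternalFunctional} and collect the identities needed later. Constants $C$ are independent of $\kappa$ and of the medium in $\cM$. We regard functions of $(x,\theta)$ as $\cH$-valued functions of $x$. We write $\|\cdot\|_G$ for the $L^2(G)$ norm of a scalar, vector or matrix valued function, and put
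\[
\|u\|_{+,G}=\|P_0u\|_G+\kappa^{-1}\|P_{\ge1}u\|_G,\qquad
\|F\|_{-,G}=\|P_0F\|_G+\kappa\|P_{\ge1}F\|_G .
\]
Green's formula for $\theta\cdot\grad$ holds for functions $u$ with $u,\theta\cdot\grad u\in L^2$ and bounded trace on $\Gamma_-$ or $\Gamma_+$; see~\cite[Ch.~XXI]{DL}.

\begin{lemma}\label{Energy}
If $u,F\in L^2(X;\cH)$, $Tu=F$ and $u|_{\Gamma_-}=f\in L^\infty(\Gamma_-)$, then
\[
\|u\|_{+,X}\le C\big(\|F\|_{-,X}+\kappa^{-1/2}\|f\|_{L^\infty}\big).
\]
\end{lemma}

\begin{proof}
Multiplying the equation by $u$ and integrating, we get
\[
\frac1{2\kappa}\int_{\partial X\times S^{n-1}}u^2\,\theta\cdot\nu\,dS\,d\theta+\int_X\langle Qu,u\rangle\,dx=\int_X\langle F,u\rangle\,dx .
\]
The first term is at least $-C\kappa^{-1}\|f\|_{L^\infty}^2$ and the second is at least $C^{-1}\|u\|_{+,X}^2$. The right side is at most $\|F\|_{-,X}\|u\|_{+,X}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{InternalFunctional}]
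Since $R$ commutes with $Q$, the function $v=Ru_g$ solves $-\kappa^{-1}\theta\cdot\grad v+Qv=0$, with $v=Rg$ on $\Gamma_+$. The difference $u_\e-u_f$ vanishes on $\Gamma_-$ and satisfies $T(u_\e-u_f)=-\e\cos(q\cdot x+\varphi)Qu_\e$. Green's formula gives
\[
\A_\e(f,g)-\A_0(f,g)=-\e\int_X\cos(q\cdot x+\varphi)\langle Qu_\e,v\rangle\,dx .
\]
For fixed $\kappa$, Lemma~\ref{Energy} shows that $u_\e\to u_f$ in $L^2$ as $\e\to0$, and the result follows.
\end{proof}

Now consider two media, and put $y_f=u_f-\tilde u_f$. These differences vanish on $\Gamma_-$. We write their equations in two forms, one for sources and one for detectors:
\begin{equation}\label{DifferenceEq}
\tilde Ty_f=-(Q-\tilde Q)u_f,\qquad Ty_g=-(Q-\tilde Q)\tilde u_g .
\end{equation}
From \eqref{Functional} we obtain the exact identity
\begin{equation}\label{DifferenceH}
H(f,g)-\tilde H(f,g)=\langle(Q-\tilde Q)u_f,R\tilde u_g\rangle+\langle\tilde Qy_f,R\tilde u_g\rangle+\langle Qu_f,Ry_g\rangle .
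\end{equation}

We will expand these equations in spherical harmonics. We have $R=(-1)^\ell$ on $\cH_\ell$, and
\[
Q=s_0P_0+\kappa^{-2}\sum_{\ell\ge1}s_\ell P_\ell,\qquad s_0=a,\quad s_\ell=\sigma_\ell+\kappa^2a\quad(\ell\ge1).
\]
Multiplication by $\theta\cdot\xi$ maps $\cH_\ell$ into $\cH_{\ell+1}\oplus\cH_{\ell-1}$. We denote its two components by $D_+(\xi)$ and $D_-(\xi)$; these are adjoint to each other. Correspondingly $\theta\cdot\grad=D_++D_-$, where $D_\pm$ is the constant coefficient operator with symbol $iD_\pm(\xi)$.

Recall that a nonzero harmonic polynomial is not divisible by $|x|^2$. It follows that $D_+(\xi)$ is injective for $\xi\ne0$. Indeed, if $D_+(\xi)Y=0$ and $Y$ is extended as a homogeneous harmonic polynomial, then $|x|^2$ divides $(\xi\cdot x)Y(x)$. Since $|x|^2$ is irreducible over $\R$, it divides $Y$, so $Y=0$.

\section{Solutions in the Interior}

In this section we determine the size and the leading term of each harmonic of $u_f$ away from the boundary. Solutions of the RTE need not be smooth there, so we begin with differences at the scale of the mean free path. For $|h|\le\kappa$ put $\delta_hu=\kappa^{-1}(u(\cdot+h)-u)$.

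\begin{lemma}\label{Differences}
Let $G\Subset X$ and $m\ge0$. For small $\kappa$, every solution of $Tu=0$ in $X$ with $|u|\le1$ satisfies
\[
\|\delta_{h_1}\cdots\delta_{h_m}u\|_{+,G}\le C\qquad\text{whenever }|h_1|,\ldots,|h_m|\le\kappa .
\]
\end{lemma}

\begin{proof}
We first show that if $G\Subset G'\subset X$ and $Ty=F$ in $G'$, then for small $\kappa$
\begin{equation}\label{Caccioppoli}
\|y\|_{+,G}+\|\delta_hy\|_G\le C\big(\|y\|_{G'}+\|F\|_{-,G'}\big).
\end{equation}
Let $\chi\in C_c^\infty(G')$. Multiplying the equation by $\chi^2y$ gives
\[
\int\chi^2\langle Qy,y\rangle\,dx=\int\chi^2\langle F,y\rangle\,dx+\kappa^{-1}\int\chi\grad\chi\cdot\langle\theta y,y\rangle\,dx .
\]
Since $\theta$ has mean zero, $|\langle\theta y,y\rangle|\le2|y|_\cH|P_{\ge1}y|_\cH$. Thus $\|\chi y\|_{+,G'}$ is bounded by the right side of \eqref{Caccioppoli}. As $\chi$ is arbitrary, so is the $\|\cdot\|_+$ norm of $y$ on any compact subset of $G'$.

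Now take $\chi=1$ near $\overline G$ and put $z=\chi y$. Then $Tz=F'$, where $F'=\chi F+\kappa^{-1}(\theta\cdot\grad\chi)y$, and $\|F'\|_{-,G'}$ obeys the same bound. The component of degree one of this equation is
\[
\theta\cdot\grad P_0z=\kappa P_1F'-s_1\kappa^{-1}P_1z-\kappa D_-(\kappa^{-1}P_2z).
\]
Hence $|\xi||\widehat{P_0z}|\le b_1+\kappa|\xi|b_2$, where $\|b_1\|_{\R^n}$ and $\|b_2\|_{\R^n}$ are bounded by the right side of \eqref{Caccioppoli}. The Fourier multiplier of $\delta_h$ is bounded by $\min(|\xi|,2/\kappa)$, so $|\widehat{\delta_hP_0z}|\le b_1+2b_2$. Also $\|\delta_hP_{\ge1}z\|_{\R^n}\le2\|z\|_{+,G'}$. This proves \eqref{Caccioppoli}.

Put $u^{(m)}=\delta_{h_1}\cdots\delta_{h_m}u$. We prove by induction on $m$ that $\|u^{(m)}\|_{+,G}$ and $\|Tu^{(m)}\|_{-,G}$ are bounded for every $G\Subset X$. The case $m=0$ is \eqref{Caccioppoli}. By the Leibniz rule for differences, $Tu^{(m)}$ is a finite sum of terms $Q'y$. Here $y$ is a translate of a difference quotient of $u$ of order less than $m$, and $Q'=\kappa^{-2}L'+a'$, with $a'$ and $L'=P_{\ge1}L'P_{\ge1}$ uniformly bounded. Since $\|Q'y\|_{-,G}\le C\|y\|_{+,G}$, the induction hypothesis bounds $\|Tu^{(m)}\|_{-,G}$. Applying \eqref{Caccioppoli} to $u^{(m-1)}$ bounds $\|u^{(m)}\|_G$. Applying it to $u^{(m)}$ then bounds $\|u^{(m)}\|_{+,G}$.
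\end{proof}

\begin{prop}\label{Decomposition}
Let $G\Subset X$ and let $M\ge1$ be an integer. For small $\kappa$, every solution of $Tu=0$ in $X$ with $|u|\le1$ can be written on $G$ as $u=w+r$, where
\[
\esssup_G|r|_\cH+\|Tw\|_{H^M(G)}\le C\kappa^M,\qquad
\|P_{\ge\ell}w\|_{H^M(G)}\le C\kappa^\ell\quad(0\le\ell\le M).
\]
\end{prop}

\begin{proof}
Let $\zeta$ be smooth and supported in the unit ball, with integral one, and put $Au(x)=\int\zeta(h)u(x+\kappa h)\,dh$. Then
\[
\kappa^{-1}(A-I)=\int\zeta(h)\,\delta_{\kappa h}\,dh,\qquad
\partial_jA=-\int\partial_j\zeta(h)\,\delta_{\kappa h}\,dh .
\]
For a large integer $m$ put $w=(I-(I-A)^m)^mu$ and $r=u-w$. The polynomial in $A$ that defines $w$ is divisible by $A^m$, and the one that defines $r$ is divisible by $(I-A)^m$. By Lemma~\ref{Differences}, on every $G'\Subset X$ and for small $\kappa$,
\[
\|w\|_{H^m(G')}\le C,\qquad\|r\|_{G'}\le C\kappa^m,\qquad|r|\le C .
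\]
Thus $Tw=-Tr$ is locally $O(\kappa^{-2})$ in $H^{m-1}$ and $O(\kappa^{m-2})$ in $H^{-1}$. By interpolation,
\begin{equation}\label{Residual}
\|Tw\|_{H^j(G')}\le C\kappa^{m-j-3},\qquad 0\le j<m .
\end{equation}
For $\ell\ge1$ we have
\[
P_{\ge\ell}w=(L+\kappa^2a)^{-1}P_{\ge\ell}\big(\kappa^2Tw-\kappa\,\theta\cdot\grad P_{\ge\ell-1}w\big),
\]
and the operator $(L+\kappa^2a)^{-1}P_{\ge1}$ is uniformly bounded together with its $x$-derivatives. If $m\ge3M+3$, induction gives $\|P_{\ge\ell}w\|_{H^{2M-\ell}(G)}\le C\kappa^\ell$ for $\ell\le M$.

It remains to bound $r$ pointwise in $x$. Choose $d>0$ so that the $d$-neighborhood $G'$ of $G$ satisfies $G'\Subset X$. We integrate the equation
\[
\theta\cdot\grad r+(\kappa^{-1}\sigma_s+\kappa a)r=\kappa^{-1}\int_{S^{n-1}}k\,r\,d\theta'-\kappa Tw
\]
along segments of length $d$. For almost every $(x,\theta)\in G\times S^{n-1}$ this gives
\[
|r(x,\theta)|\le Ce^{-d/(\Lambda_0\kappa)}+\frac C\kappa\int_0^d|r(x-t\theta)|_\cH\,dt+C\sup_{G'}|Tw(\cdot,\theta)| .
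\]
By \eqref{Residual} and the Sobolev inequality, the last term is $O(\kappa^M)$ in $\cH$ when $m$ is large. The square of the $\cH$ norm of the integral is at most
\[
C\int_{G'}\frac{|r(x')|_\cH^2}{|x-x'|^{n-1}}\,dx'\le C\big(\lambda+\lambda^{1-n}\kappa^{2m}\big)
\]
for every $\lambda>0$, as one sees by splitting the integral at $|x-x'|=\lambda$. We take $\lambda=\kappa^{2m/n}$ and $m\ge n(M+1)$.
\end{proof}

To identify the leading terms, let $\phi_f$ be the solution of
\begin{equation}\label{Diffusion}
-\grad\cdot\gamma\grad\phi_f+a\phi_f=0\ \text{ in }X,\qquad\phi_f|_{\partial X}=f .
\end{equation}
Define differential operators from scalar to $\cH_\ell$-valued functions by
\[
\Pi_0=I,\qquad\Pi_\ell=-\sigma_\ell^{-1}D_+\Pi_{\ell-1}.
\]
The principal part of $\Pi_\ell$ is $(-1)^\ell(\sigma_1\cdots\sigma_\ell)^{-1}P_\ell(\theta\cdot\grad)^\ell$.

\begin{cor}\label{Harmonics}
Let $G\Subset X$ and $\ell\ge0$.
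\begin{enumerate}
\item[(a)] For small $\kappa$ and $f\in L^\infty(\Gamma_-)$, we have $\esssup_G|P_{\ge\ell}u_f|_\cH\le C\kappa^\ell\|f\|_{L^\infty}$.
\item[(b)] Let $f\in C^\infty(\partial X)$. Consider a sequence $\kappa\to0$ and a sequence of media in $\cM$ for which $a$, $\sigma_1$ and all $\sigma_j$ with $j\le\ell$ converge in $C^\infty(\overline X)$. Then $\kappa^{-\ell}P_\ell u_f\to\Pi_\ell\phi_f$ in $L^\infty(G)$, where $\Pi_\ell$ and $\phi_f$ are formed with the limiting coefficients.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) is immediate from Proposition~\ref{Decomposition}. For (b), let $\phi^\kappa$ solve \eqref{Diffusion} for the current medium, and put $z=\phi^\kappa-\kappa\sigma_1^{-1}\theta\cdot\grad\phi^\kappa$. Then
\[
Tz=-\theta\cdot\grad(\sigma_1^{-1}\theta\cdot\grad\phi^\kappa)+a\phi^\kappa-\kappa a\sigma_1^{-1}\theta\cdot\grad\phi^\kappa
\]
is bounded, and $P_0Tz=0$ by \eqref{Diffusion}. Also $z-f=O(\kappa)$ on $\Gamma_-$. Lemma~\ref{Energy} gives $\|u_f-z\|_X\le C\kappa^{1/2}$, so $u_f\to\phi_f$ in $L^2$.

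Now apply Proposition~\ref{Decomposition} on a neighborhood of $\overline G$ with $M$ large, and put $w_j=\kappa^{-j}P_jw$. These functions are bounded in $H^M$ for $j\le\ell+1$. By interpolation $w_0\to\phi_f$ locally in $H^{M-1}$. The equations
\[
s_jw_j=-D_+w_{j-1}-\kappa^2D_-w_{j+1}+\kappa^{2-j}P_jTw,\qquad j\ge1,
\]
then show successively that $w_j\to\Pi_j\phi_f$ locally in $H^{M-1-j}$. The Sobolev inequality and the bound on $r$ finish the proof.
\end{proof}

Next we show that these leading terms can be prescribed at a point. Put $N_*=\max(N,2)$, and let $\mathcal C$ be the closure in $C^\infty(\overline X)$ of the set of tuples $(a,\sigma_1,\ldots,\sigma_{N_*})$ that arise from $\cM$. This set is compact.

\begin{lemma}\label{Runge}
There is an integer $J$ such that, for every element of $\mathcal C$ and every $x_0\in\overline\Omega$, the map
\[
f\mapsto\big(\Pi_\ell\phi_f(x_0)\big)_{0\le\ell\le N_*}\in\cH_0\oplus\cdots\oplus\cH_{N_*}
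\]
is surjective on $\cF=\operatorname{span}(f_1,\ldots,f_J)$, and also on $\cG=\operatorname{span}(g_1,\ldots,g_J)$.
\end{lemma}

\begin{proof}
For fixed $J$, surjectivity is an open condition on the compact set $\mathcal C\times\overline\Omega$. It therefore suffices to fix the coefficients and $x_0$, and to prove surjectivity on the span of all the $f_i$. The argument for the $g_j$ is the same.

If surjectivity fails, there are $Y_\ell\in\cH_\ell$, not all zero, such that the distribution
\[
\Theta(v)=\sum_{\ell\le N_*}\langle\Pi_\ell v(x_0),Y_\ell\rangle
\]
annihilates every $\phi_{f_i}$. Let $\ell$ be the largest index with $Y_\ell\ne0$. By the Funk--Hecke formula, $\langle(\theta\cdot\xi)^\ell,Y_\ell\rangle$ is a positive multiple of the harmonic polynomial $Y_\ell(\xi)$. So the part of $\Theta$ of highest order is a nonzero multiple of $Y_\ell(\partial)\delta_{x_0}$.

Let $z$ solve $-\grad\cdot\gamma\grad z+az=\Theta$ with $z|_{\partial X}=0$. It is smooth on $\overline X\setminus\{x_0\}$, and Green's formula gives $\int_{\partial X}\gamma\,\partial_\nu z\,f_i\,dS=0$ for all $i$. Hence $z$ has zero Cauchy data on $\Sigma$. Since $X\setminus\{x_0\}$ is connected, unique continuation for second order elliptic equations shows that $z$ is supported at $x_0$. Thus $z$ is a nonzero finite combination of derivatives of $\delta_{x_0}$. Comparing terms of highest order in the equation for $z$, we find that $|\xi|^2$ divides $Y_\ell(\xi)$, which is impossible.
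\end{proof}

\section{Recovering the Absorption and Diffusion Coefficients}

In this section we begin the proof of Theorem~\ref{Main}. Fix $J$ as in Lemma~\ref{Runge}, and let $\cN$ denote the left side of \eqref{MainEstimate}. Suppose that the theorem fails for this $J$. Then there is a sequence $\kappa\to0$, and a sequence of pairs of media in $\cM$ that agree outside $K$, such that $\cN>0$ and
\begin{equation}\label{Contradiction}
\cE_J=o(\kappa^{N-1}\cN),\qquad\kappa^N\|\tau_N\|_X=o(\cN).
\end{equation}
We suppress the index of the sequence and pass to subsequences freely. We may assume that $\cN$ converges, and that the coefficients of both media converge in $\mathcal C$. Limits are marked by a superscript $\circ$. For functions, the symbols $O(\cdot)$ and $o(\cdot)$ refer to the norm of $L^2(\Omega)$.

Normalize the differences of the coefficients by
\[
m_0=\frac{a-\tilde a}{\cN},\qquad m_\ell=\frac{\kappa^{\ell-1}(s_\ell-\tilde s_\ell)}{\cN}\quad(1\le\ell\le N).
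\]
These functions are supported in $K$, and
\begin{equation}\label{Normalization}
\sum_{\ell=0}^N\|m_\ell\|_X\to1 .
\end{equation}
We will reach a contradiction by showing that every $m_\ell$ tends to zero. This section treats $m_0$ and $m_1$.

For $f\in\cF$ and $g\in\cG$ put
\begin{align*}
U_\ell f&=\kappa^{-\ell}P_\ell u_f,&
W_0f&=\frac{P_0y_f}{\cN},&
W_\ell f&=\frac{P_\ell y_f}{\kappa\cN}\quad(\ell\ge1),\\
V_\ell g&=\kappa^{-\ell}P_\ell\tilde u_g,&
Z_0g&=\frac{P_0y_g}{\cN},&
Z_\ell g&=\frac{P_\ell y_g}{\kappa\cN}\quad(\ell\ge1).
\end{align*}
At each point $x$ these are linear maps from $\cF$ or $\cG$ to $\cH_\ell$, which we treat as matrices. Let $\phi(x)$ be the linear functional $f\mapsto\phi_f(x)$ on $\cF$ for the first limiting medium. Let $\psi(x)$ be the functional $g\mapsto\tilde\phi_g(x)$ on $\cG$ for the second. By Corollary~\ref{Harmonics}, for $\ell\le N$,
\[
U_\ell\to U_\ell^\circ=\Pi_\ell\phi,\qquad V_\ell\to V^\circ_\ell=\tilde\Pi_\ell\psi\qquad\text{in }L^\infty(\Omega).
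\]

\begin{lemma}\label{System}
The functions $W_\ell$ and $Z_\ell$ are bounded in $L^2(X)$. In $X$ we have
\begin{align}
D_-W_1+\tilde s_0W_0&=-m_0U_0,\label{Mom0}\\
D_+W_0+\kappa D_-W_2+\tilde s_1W_1&=-m_1U_1,\label{Mom1}\\
\kappa D_+W_{\ell-1}+\kappa D_-W_{\ell+1}+\tilde s_\ell W_\ell&=-m_\ell U_\ell\qquad(2\le\ell\le N).\label{MomL}
\end{align}
The same equations hold with $(W,U,\tilde s)$ replaced by $(Z,V,s)$. Moreover, the bilinear forms
\[
\fh_\ell(f,g)=m_\ell\langle U_\ell f,V_\ell g\rangle+\tilde s_\ell\langle W_\ell f,V_\ell g\rangle+s_\ell\langle U_\ell f,Z_\ell g\rangle
\]
on $\cF\times\cG$ are $O(1)$ and satisfy
\begin{equation}\label{Data}
\fh_0+\sum_{\ell=1}^N(-1)^\ell\kappa^{\ell-1}\fh_\ell=o(\kappa^{N-1}).
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ and $g$ have norm at most one. Since $Q-\tilde Q$ is supported in $K$, Corollary~\ref{Harmonics}(a) and \eqref{Contradiction} give
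\[
\|(Q-\tilde Q)u_f\|_{-,X}\le C\cN+C\kappa^N\|\tau_N\|_X\le C\cN ,
\]
and likewise with $\tilde u_g$ in place of $u_f$. By \eqref{DifferenceEq} and Lemma~\ref{Energy},
\[
\|y_f\|_{+,X}+\|y_g\|_{+,X}\le C\cN .
\]
This bounds $W_\ell$, $Z_\ell$ and $\fh_\ell$. The moment equations are the components of \eqref{DifferenceEq}.

In \eqref{DifferenceH}, the harmonics of degree zero contribute $\cN\fh_0$, and those of degree $1\le\ell\le N$ contribute $(-1)^\ell\kappa^{\ell-1}\cN\fh_\ell$. By Corollary~\ref{Harmonics}(a), the harmonics of degree greater than $N$ contribute at most
\[
C\kappa^{2N}\|\tau_N\|_X+C\kappa^{2N+2}\|a-\tilde a\|_X+C\kappa^{-2}\cdot\kappa\cN\cdot\kappa^{N+1}\le C\kappa^N\cN
\]
in $L^2(\Omega)$. The left side of \eqref{DifferenceH} is $o(\kappa^{N-1}\cN)$ by \eqref{Contradiction}.
\end{proof}

Since \eqref{Data} is a relation between matrices at each point, we may apply it to bounded vectors $f(x)$ and $g(x)$ that depend on $x$. By Lemma~\ref{Runge}, far enough along the sequence, the map $(U_0,\ldots,U_N)(x)$ is surjective for almost every $x\in\Omega$. Let $E_\ell(x):\cH_\ell\to\cF$ be the components of its Moore--Penrose right inverse. Then
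\[
U_iE_\ell=\delta_{i\ell}I\qquad(0\le i,\ell\le N),
\]
and $E_\ell$ converges in $L^\infty(\Omega)$ to a smooth limit $E_\ell^\circ$. Define $E_\ell':\cH_\ell\to\cG$ in the same way from the $V_\ell$. Fix $\chi\in C_c^\infty(\Omega)$ equal to one on $K$, and put
\[
e_\ell=\chi\tilde s_\ell E_\ell^\circ,\qquad e_\ell'=\chi s_\ell E_\ell'^\circ,\qquad B_\ell=W_\ell e_\ell,\qquad B_\ell'=Z_\ell e_\ell' .
\]
The functions $e_\ell$ and $e_\ell'$ are bounded in $C^1$. The values of $B_\ell$ and $B_\ell'$ are linear maps of $\cH_\ell$ into itself, and we extend these functions by zero to $\R^n$.

\begin{lemma}\label{Blocks}
We have
\begin{align}
m_\ell I+B_\ell+(B_\ell')^T&=o(1)&&(0\le\ell\le N),\label{Diagonal}\\
W_ie_\ell=o(1),\qquad Z_ie_\ell'&=o(1)&&(1\le i<\ell\le N).\label{Triangular}
\end{align}
\end{lemma}

\begin{proof}
Insert $f=E_\ell Y$ and $g=E_i'Y'$ in \eqref{Data}, where $Y\in\cH_\ell$ and $Y'\in\cH_i$. Then $\fh_j(f,g)=0$ unless $j=i$ or $j=\ell$. If $i=\ell$, a single term remains, and we get
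\[
\fh_\ell(f,g)=m_\ell\langle Y,Y'\rangle+\tilde s_\ell\langle W_\ell E_\ell Y,Y'\rangle+s_\ell\langle Y,Z_\ell E_\ell'Y'\rangle=o(1).
\]
If $1\le i<\ell$, we divide \eqref{Data} by $\kappa^{i-1}$ and get
\[
\fh_i(f,g)=\tilde s_i\langle W_iE_\ell Y,Y'\rangle=O(\kappa^{\ell-i})+o(\kappa^{N-i})=o(1).
\]
The corresponding statement for $Z_i$ follows by exchanging $i$ and $\ell$. Because $W_j$ and $Z_j$ are bounded in $L^2$, replacing $E_\ell$ and $E'_\ell$ by their uniform limits makes an error $o(1)$. Multiplying by $\chi$ completes the proof.
\end{proof}

The next lemma contains the global, nonlinear part of the argument.

\begin{lemma}\label{WeakLimit}
Along a subsequence, $m_0$ and $m_1$ converge weakly to zero. Moreover $W_0\to\alpha\phi$ and $Z_0\to\beta\psi$ strongly in $L^2(\Omega)$, where $\alpha$ and $\beta$ are locally constant.
\end{lemma}

\begin{proof}
We may assume that $m_\ell$, $W_\ell$ and $Z_\ell$ converge weakly for $\ell=0,1$. Let $\chi_1\in C_c^\infty(X)$ equal one on $\Omega$. By \eqref{Mom1}, $|\xi||\widehat{\chi_1W_0}|\le b_1+\kappa|\xi|b_2$ with $b_1,b_2$ bounded in $L^2$. So the $L^2$ norm of $\widehat{\chi_1W_0}$ on $\{|\xi|>\lambda\}$ is at most $C(\lambda^{-1}+\kappa)$. On bounded sets $\widehat{\chi_1W_0}$ converges uniformly, by weak convergence and compact support. Hence $W_0$ converges strongly in $L^2(\Omega)$, and so does $Z_0$. Call the limits $\rho$ and $\rho'$.

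In the rest of this proof all quantities are limits, and we omit the superscript $\circ$ except on $\cN^\circ$. From \eqref{Mom1} and its analogue for $Z$,
\[
\tilde\sigma_1W_1=-\theta\cdot\grad\rho-m_1U_1,\qquad\sigma_1Z_1=-\theta\cdot\grad\rho'-m_1V_1 .
\]
In particular $\rho,\rho'\in H^1(\Omega)$. Also $U_1=-\sigma_1^{-1}\theta\cdot\grad\phi$ and $V_1=-\tilde\sigma_1^{-1}\theta\cdot\grad\psi$. Equation \eqref{Data} gives $\fh_0=\fh_1$ in the limit. With $\mu=-m_1/(n\sigma_1\tilde\sigma_1)$, this reads
\begin{multline}\label{LimitIdentity}
m_0\,\phi\otimes\psi+\tilde a\,\rho\otimes\psi+a\,\phi\otimes\rho'\\
=\sum_{j=1}^n\big(\mu\,\partial_j\phi\otimes\partial_j\psi+\tilde\gamma\,\partial_j\rho\otimes\partial_j\psi+\gamma\,\partial_j\phi\otimes\partial_j\rho'\big).
\end{multline}
Let $\tilde\phi(x)$ be the functional $f\mapsto\tilde\phi_f(x)$ on $\cF$. The definitions and Corollary~\ref{Harmonics}(b) give
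\begin{equation}\label{Secants}
a-\tilde a=\cN^\circ m_0,\qquad\gamma-\tilde\gamma=\cN^\circ\mu,\qquad\phi-\tilde\phi=\cN^\circ\rho .
\end{equation}

By Lemma~\ref{Runge}, the functionals $\phi,\partial_1\phi,\ldots,\partial_n\phi$ are linearly independent at each point of $\Omega$, and so are $\psi,\partial_1\psi,\ldots,\partial_n\psi$. Let $\cF_x\subset\cF$ be the common kernel of the first family at $x$. Inserting $f\in\cF_x$ in \eqref{LimitIdentity} and using the independence of the second family, we see that $\rho(x)$ and $\grad\rho(x)$ vanish on $\cF_x$ for almost every $x$. The first of these facts means that
\[
\rho=\alpha\phi+v\cdot\grad\phi
\]
for a function $\alpha$ and a vector field $v$ in $H^1_{\rm loc}(\Omega)$. Differentiating, and using the second fact, we get $\grad^2\phi_f(x)\,v(x)=0$ for all $f\in\cF_x$. For such $f$ the Hessian $\grad^2\phi_f(x)$ is traceless, by \eqref{Diffusion}. By Lemma~\ref{Runge} with $\ell=2$, every traceless symmetric matrix occurs. Hence $v=0$ and $\rho=\alpha\phi$. In the same way $\rho'=\beta\psi$.

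We substitute these expressions in \eqref{LimitIdentity} and compare coefficients of independent tensors. The coefficients of $\phi\otimes\partial_j\psi$ and $\partial_j\phi\otimes\psi$ show that $\grad\alpha=\grad\beta=0$. The remaining coefficients give
\[
\mu+\tilde\gamma\alpha+\gamma\beta=0,\qquad m_0+\tilde a\alpha+a\beta=0 .
\]
Each component of $\Omega$ contains an open set disjoint from $K$. There $\mu=0$ and $\gamma=\tilde\gamma$, so $\beta=-\alpha$ on the whole component. By \eqref{Secants} we conclude that
\[
(1-\cN^\circ\alpha)\mu=0,\qquad(1-\cN^\circ\alpha)m_0=0 .
\]
Finally $(1-\cN^\circ\alpha)\phi=\tilde\phi$, which vanishes nowhere by Lemma~\ref{Runge}. Therefore $\mu=m_0=0$.
\end{proof}

\begin{lemma}\label{LowMoments}
The functions $m_0$ and $m_1$ tend to zero in $L^2(X)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{WeakLimit}, $B_0$ and $B_0'$ converge strongly. So $m_0$ converges strongly by \eqref{Diagonal}, and its limit is zero.

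Multiplying \eqref{Mom0} on the right by $e_1$, we see that $D_-B_1$ is bounded in $L^2(\R^n)$. Put $\omega=\xi/|\xi|$ and $Y_\omega=D_+(\omega)1=\theta\cdot\omega$. Then
\[
|\xi|\,\langle\widehat B_1(\xi)Y_\omega,Y_\omega\rangle=\langle D_-(\xi)\widehat B_1(\xi)Y_\omega,1\rangle
\]
is bounded in $L^2(\R^n)$, and the same holds for $B_1'$. We take the Fourier transform of \eqref{Diagonal} and evaluate the resulting quadratic form at $Y_\omega$. This gives
\[
\|\widehat m_1\|_{\{|\xi|>\lambda\}}\le C\lambda^{-1}+o(1)
\]
for every $\lambda>0$. On $\{|\xi|\le\lambda\}$, $\widehat m_1$ tends to zero uniformly, by weak convergence and compact support. Letting $\lambda\to\infty$ finishes the proof.
\end{proof}

\section{Recovering the Scattering Kernel}

In this section we treat the higher moments and complete the proof of Theorem~\ref{Main}. We keep the sequence and the notation of Section 4. Wavelengths longer and shorter than the mean free path are handled separately.

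\begin{lemma}\label{LongWaves}
Let $2\le\ell\le N$ and $\lambda>0$. Then
\[
\limsup\|\widehat m_\ell\|_{\{\kappa|\xi|\le\lambda\}}\le C\lambda ,
\]
where $C$ is independent of $\lambda$.
\end{lemma}

\begin{proof}
Multiply \eqref{MomL} on the right by $\chi E_\ell^\circ$. Moving this factor inside the derivatives makes an error $O(\kappa)$, and $U_\ell E_\ell^\circ\to I$ uniformly. Therefore
\[
B_\ell+m_\ell I=-\kappa D_+(\chi W_{\ell-1}E_\ell^\circ)-\kappa D_-(\chi W_{\ell+1}E_\ell^\circ)+o(1).
\]
It follows that the $L^2$ norm of $\widehat B_\ell+\widehat m_\ell I$ on $\{\kappa|\xi|\le\lambda\}$ is at most $C\lambda+o(1)$. The same holds for $B_\ell'$. Now write
\[
m_\ell I=(B_\ell+m_\ell I)+(B_\ell'+m_\ell I)^T-\big(m_\ell I+B_\ell+(B_\ell')^T\big)
\]
and use \eqref{Diagonal}.
\end{proof}

\begin{lemma}\label{ShortWaves}
Let $2\le\ell\le N$ and $\lambda>0$. Then $\|\widehat m_\ell\|_{\{\kappa|\xi|>\lambda\}}\to0$.
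\end{lemma}

\begin{proof}
We multiply the moment equation of degree $\ell-1$ on the right by $e_\ell$. By \eqref{Triangular} we have $W_{\ell-1}e_\ell=o(1)$. Also $m_{\ell-1}U_{\ell-1}e_\ell=o(1)$, because $U_{\ell-1}e_\ell\to0$ uniformly. If $\ell\ge3$, we obtain from \eqref{MomL} and \eqref{Triangular} that
\begin{equation}\label{Constraint3}
\kappa D_-B_\ell=-\kappa D_+(W_{\ell-2}e_\ell)+o(1),\qquad W_{\ell-2}e_\ell=o(1).
\end{equation}
If $\ell=2$, we use \eqref{Mom1} instead, and obtain
\[
\kappa D_-B_2=-D_+(W_0e_2)+\sum_{j=1}^n\theta_jW_0\,\partial_je_2+o(1).
\]
Since $U_0^\circ E_2^\circ=0$ and $U_1^\circ E_2^\circ=0$, we have $\phi\,e_2=0$ and $(\partial_j\phi)e_2=0$. Hence $\phi\,\partial_je_2=0$. By Lemma~\ref{WeakLimit}, $W_0=\alpha\phi+o(1)$, so
\begin{equation}\label{Constraint2}
\kappa D_-B_2=-D_+(W_0e_2)+o(1).
\end{equation}

For each unit vector $\omega$ choose a unit vector $S_\omega\in\cH_{\ell-1}$, measurably in $\omega$. When $\ell=2$ we require $S_\omega$ to be orthogonal to $\theta\cdot\omega$, which is possible since $n\ge2$. Put $Y_\omega=D_+(\omega)S_\omega$. Since $D_+(\omega)$ is injective, $|Y_\omega|_\cH$ is bounded below uniformly in $\omega$. With $\omega=\xi/|\xi|$, we have
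\[
\kappa|\xi|\,\langle\widehat B_\ell(\xi)Y_\omega,Y_\omega\rangle=\langle\kappa D_-(\xi)\widehat B_\ell(\xi)Y_\omega,S_\omega\rangle .
\]
We estimate the right side using \eqref{Constraint3} or \eqref{Constraint2}. The Fourier transform of $D_+(W_0e_2)$ takes values in the multiples of $\theta\cdot\omega$, so this term drops out. In both cases we find
\[
\kappa|\xi|\,|\langle\widehat B_\ell(\xi)Y_\omega,Y_\omega\rangle|\le(1+\kappa|\xi|)\,b(\xi),\qquad\|b\|_{\R^n}\to0 .
\]
Thus $\langle\widehat B_\ell Y_\omega,Y_\omega\rangle$ tends to zero in $L^2(\{\kappa|\xi|>\lambda\})$. The same argument, with the same $Y_\omega$, applies to $B_\ell'$. Evaluating the Fourier transform of \eqref{Diagonal} as a quadratic form at $Y_\omega$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
By Lemmas~\ref{LongWaves} and~\ref{ShortWaves}, $\limsup\|m_\ell\|_X\le C\lambda$ for $2\le\ell\le N$ and every $\lambda>0$. So these functions tend to zero. By Lemma~\ref{LowMoments}, so do $m_0$ and $m_1$. This contradicts \eqref{Normalization}.
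\end{proof}

\begin{proof}[Proof of Corollary \ref{Families}]
Put $\mathcal D=\|a-\tilde a\|_X+\sum_{\ell=1}^N\|\sigma_\ell-\tilde\sigma_\ell\|_X$. By \eqref{MainEstimate} and \eqref{Closure},
\[
\kappa^{N-1}\mathcal D\le C\kappa^{1-N}\cE_J+CC_0\kappa^N\mathcal D .
\]
If $\kappa\le1/(2CC_0)$, then $\mathcal D\le2C\kappa^{2-2N}\cE_J$. The remaining moments are controlled by \eqref{Closure}.
\end{proof}

\section{Optimality}

In this section we prove Theorem~\ref{Sharp}. The reason for the exponent is that the harmonics of degree $N$ have size $\kappa^N$, and that a perturbation of them loses a further factor $\kappa$ for each step down in degree.

\begin{lemma}\label{Corrector}
Under the hypotheses of Theorem~\ref{Sharp}, if $|f|\le1$ and $\kappa$ is small, then
\[
\|P_0y_f\|_X\le C\kappa^{2N-2},\qquad
\|P_{\ge N}y_f\|_X\le C\kappa^N,
\]
and $\|P_\ell y_f\|_X\le C\kappa^{2N-\ell}$ for $1\le\ell<N$.
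\end{lemma}

\begin{proof}
Write $u_f=w+r$ on $\Omega$ as in Proposition~\ref{Decomposition}, with $M=2N$, and put $\Xi=(L-\tilde L)w$. This function is supported in $K$. By hypothesis $\Xi=P_{\ge N}\Xi=(L-\tilde L)P_{\ge N}w$, so $\|\Xi\|_{H^N}\le C\kappa^N$. By \eqref{DifferenceEq},
\[
\|\tilde Ty_f+\kappa^{-2}\Xi\|_X\le C\kappa^{2N-2}.
\]
Define $z_0,\ldots,z_{N-1}$ by
\[
(\tilde L+\kappa^2a)z_0=-\Xi,\qquad(\tilde L+\kappa^2a)z_{i+1}=-\kappa\,\theta\cdot\grad z_i .
\]
By induction, $z_i$ is supported in $K$ and satisfies $z_i=P_{\ge N-i}z_i$. In particular all the right sides have angular mean zero, and therefore $\|z_i\|_{H^{N-i}}\le C\kappa^{N+i}$. The sum $z=z_0+\cdots+z_{N-1}$ satisfies
\[
\tilde Tz=-\kappa^{-2}\Xi+\kappa^{-1}\theta\cdot\grad z_{N-1},
\]
and the last term is $O(\kappa^{2N-2})$ in $L^2(X)$. Lemma~\ref{Energy} gives $\|y_f-z\|_{+,X}\le C\kappa^{2N-2}$. It remains to note that $P_0z=0$, that $\|P_\ell z\|_X\le C\kappa^{2N-\ell}$ for $1\le\ell<N$, and that $\|z\|_X\le C\kappa^N$.
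\end{proof}

\begin{proof}[Proof of Theorem \ref{Sharp}]
We may assume that $|f|,|g|\le1$. We estimate the three terms of \eqref{DifferenceH} in $L^2(\Omega)$, using Corollary~\ref{Harmonics}(a). The first term involves only harmonics of degree at least $N$, so it is $O(\kappa^{-2}\kappa^N\kappa^N)$. In the second term we use Lemma~\ref{Corrector}. Degree zero contributes $O(\kappa^{2N-2})$, each degree $1\le\ell<N$ contributes $O(\kappa^{-2}\kappa^{2N-\ell}\kappa^\ell)$, and the remaining degrees together contribute $O(\kappa^{-2}\kappa^N\kappa^N)$. The third term is handled in the same way, with $g$ in place of $f$. Every contribution is $O(\kappa^{2N-2})$.
\end{proof}

\end{document}
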